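\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vs}{\boldsymbol{\sigma}}

\begin{document}

\begin{titlepage}
\begin{center}
{\bf OPTIMAL AND PRODUCTION-INDEPENDENT TESTS FOR THE\\
COMPLETE LORENTZ STRUCTURE OF THE $t\rightarrow W^+b$ VERTEX}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The best attainable statistical precision for the complete set of
$t\rightarrow W^+b$ helicity amplitudes is derived in closed form.
Apart from the partial width there are six real parameters, including the
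relative phase of the $b_L$ and $b_R$ amplitudes. At the tree-level
standard-model point with $m_b=0$, their Fisher information matrix is diagonal.
It depends on the production mechanism through one number $g_t\le\frac12$, and
on the $b$ polarimeter through one number $g_b\le\frac12$.
Complete ignorance of the production density matrix costs no precision, and an
explicit estimator approaches the bound with no production model.
For the $\tilde T_{FS}$-violating phase it is strictly more precise than any
combination of the angular moments that parametrize the fully differential
distribution. At $g_t=g_b=\frac12$ the decay angles saturate the Gill--Massar
quantum limit. For unpolarized $t\bar t$ pairs, separable states have
$g_t\le\frac34-\frac{\pi^2}{16}=0.133$, whereas the spin singlet has
$g_t=\frac12$. The results refer to ideal reconstruction.
\end{abstract}
\end{titlepage}

\section*{}

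The Lorentz structure of a weak current is known only as well as its helicity
amplitudes have been measured. For $t\rightarrow W^+b$, Nelson, Kress, Lopes and
McCauley \cite{NKLM} expressed the decay density matrix through eight helicity
parameters. They estimated the sensitivities numerically, one parameter at a
time, for one four-variable spin-correlation function and with
standard-model (SM) production. Later work added the azimuthal angles
\cite{N05,AB}, $\Lambda_b$ polarimetry \cite{N01,Gal,Bi}, and QCD corrections
through NNLO \cite{FGKM,CSX}. The moments of the fully differential distribution
determine the top polarization together with five decay parameters \cite{ABEM},
and ATLAS has performed a four-angle Fourier analysis \cite{ATLAS}. Observables
that separate CP violation in production from that in decay are given in
\cite{LMMV}.

These studies select observables and evaluate their errors. Here we determine
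the optimum over all observables, for all the amplitudes at once and for an
arbitrary, unknown production mechanism. The main result is
Eq.~(\ref{main}).\footnote{The tools are not new. Polarimeter vectors come from
$\tau$ physics \cite{tau}, and the use of the likelihood score as an observable
from \cite{OO}. The insensitivity of the lepton direction to anomalous decay
couplings at first order \cite{dec} is the precursor of the decoupling found
below. Expansions of the information in powers of the polarization were given for
hyperons in \cite{hyp}. Quantum limits on \emph{production} parameters are
studied in \cite{Ai,Alt}. To our knowledge Eqs.~(\ref{gen}), (\ref{master}),
(\ref{main}) and (\ref{mean}), and their consequences, are new.}

Write the Jacob--Wick amplitudes $A(\lambda_W,\lambda_b)$ as
\[
A=(A_+,A_0^R,A_0^L,A_-)\equiv
\big(A(1,\tfrac12),A(0,\tfrac12),A(0,-\tfrac12),A(-1,-\tfrac12)\big).
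\]
We divide out the partial width, so that $|A|=1$. Since the overall phase is
unobservable, six real parameters remain. Let $\theta,\phi$ give the $W^+$
direction in the $t$ rest frame, and let $\tilde\theta,\tilde\phi$ give the $l^+$
direction in the $W^+$ rest frame. The matrix element for the decay chain is
proportional to
\beq
\sqrt3\sum_{\lambda_W}D^{1/2*}_{\lambda_t,\lambda_W-\lambda_b}(\phi,\theta,0)
A(\lambda_W,\lambda_b)D^{1*}_{\lambda_W,1}(\tilde\phi,\tilde\theta,0)
=e^{i\lambda_b\tilde\phi}\sum_\mu V_{\lambda_b\mu}
D^{1/2*}_{\lambda_t\mu}(\phi,\theta,\tilde\phi).
\eeq
With $u=\sin^2(\tilde\theta/2)$, and with rows and columns ordered as
$+\frac12,-\frac12$,
\beq\label{V}
V(u)=\sqrt3\begin{pmatrix}
A_+(1-u) & A_0^R\sqrt{2u(1-u)}\\
A_0^L\sqrt{2u(1-u)} & A_-\,u\end{pmatrix},
\qquad \int_0^1\!du\,\tr V^\dagger V=|A|^2 .
\eeq
The Euler angles $(\phi,\theta,\tilde\phi)$ define a rotation $Q$. It carries
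the decay frame, with $\hat z$ along the $W^+$ and the lepton in the $xz$ plane,
to the reference axes. The phase $e^{i\lambda_b\tilde\phi}$ is removed by
referring the $b$ spin to this frame.

A $b$ polarimeter assigns to each event a vector $\vb$ with $|\vb|\le1$ and a
spin weight $B=1+\vb\cdot\vs$. For unpolarized quarks $\vb$ has a probability
distribution $d\vb$, which has zero mean and is symmetric about the flight axis.
For a $\Lambda_b$ decay with analyzer direction $\hat n$ one has
$\vb=(\kappa_Tn_x,\kappa_Tn_y,\kappa_Ln_z)$, where $\kappa_{L,T}$ include the
polarization retention \cite{Gal}. Events with no usable $b$ hadron have
$\vb=0$. With $x=(u,\vb)$ and $dx=du\,d\vb$, the decay density matrix is
\beq\label{R}
R(x)=V^\dagger BV\equiv\tfrac12\,w(x)\,[1+\va(x)\cdot\vs],\qquad \int dx\,w=1 .
\eeq
For $\vb=0$ this is the eight-parameter matrix of \cite{NKLM}, written in the
decay frame.

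Let $y$ denote everything else observed in the event, including the decay
products of a second top. Let $p(y)$ be its distribution, and let $\vP(y)$ be the
top polarization conditional on $y$. In the narrow-width approximation the event
distribution, relative to $dy\,dx$ and the normalized Haar measure $dQ$, is
\beq\label{f}
f=p(y)\,w(x)\,\big[1+\vP(y)\cdot Q\va(x)\big].
\eeq
This form follows from rotational invariance alone. With suitable $w$ and $\va$
it also describes gluon radiation, an off-shell $W$, and hadronic $W$ decays with
unidentified jet flavors. No symmetry is imposed on $p$ and $\vP$.

\subsection*{Definitions of the information and of the spin-purity parameters:}

A variation $\delta$ of the decay parameters has the score $S=\delta\ln f$. Its
information is the quadratic form $I=\E[S^2]$, where $\E$ is the mean over $f$.
When the production is unknown, $S$ is first projected orthogonally to all scores
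obtained by varying $p$ and $\vP$. For $N$ decays, $(NI)^{-1}$ is the asymptotic
lower bound on the covariance of regular estimators \cite[Chs.~8, 25]{vdV}.

We write $\va=a\vh$ with $|\vh|=1$, and
$\langle\cdots\rangle=\int dy\,dx\,p\,w\,(\cdots)$. Two properties of the Haar
measure are used throughout. First, $c=\hat\vP\cdot Q\vh$ is uniform on $[-1,1]$.
Second, $Q$ may be composed with a rotation about $\vh$ without changing $Q\vh$.
For $\ve,\ve'\perp\vh$, averaging over that rotation gives
\beq\label{avg}
\vP\cdot Q\ve\rightarrow0,\qquad
(\vP\cdot Q\ve)(\vP\cdot Q\ve')\rightarrow\tfrac12\,\ve\cdot\ve'\,|\vP|^2(1-c^2).
\eeq
The remaining integrals are
\begin{align}
g(z)&=\frac{z^2}{4}\int_{-1}^1\frac{(1-c^2)\,dc}{1+zc}
=\frac12\Big[1-(1-z^2)\frac{\artanh z}{z}\Big]
=\sum_{n\ge1}\frac{z^{2n}}{4n^2-1},\label{g}\\
k(z)&=\frac{z^2}{2}\int_{-1}^1\frac{c^2\,dc}{1+zc}=\frac{\artanh z}{z}-1 .
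\end{align}
The function $g$ is increasing and convex, with $g(1)=\frac12$. The two
spin-purity parameters are
\beq\label{gtgb}
g_t=\int dy\,p\;g(|\vP|),\qquad
g_b=\int d\vb\,\frac{b_x^2+b_y^2}{2(1+b_z)} .
\eeq
Both lie in $[0,\frac12]$; for $g_b$ use $b_x^2+b_y^2\le1-b_z^2$. One has
$g_t=\frac12$ exactly when the top is in a pure state for almost every $y$. If
$\kappa_L=\kappa_T=\kappa$ in all events, then $g_b=g(\kappa)$.

\subsection*{Information carried by a general decay density matrix:}

Put $z=|\vP|a$ and $\ell=\delta\ln a$.
\begin{itemize}
\item {\bf For any decay of the form (\ref{f}), with unknown production and
$|\vP|<1$,}
\beq\label{gen}
I=\big\langle(\delta\ln w)^2\big\rangle+\big\langle g(z)\,|\delta\vh|^2\big\rangle
+\big\langle k(z)\,(\ell-\bar\ell\,)^2\big\rangle,\qquad
\bar\ell(y)=\frac{\int dx\,w\,k\,\ell}{\int dx\,w\,k}.
\eeq
With known production the same formula holds with $\bar\ell=0$.
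\end{itemize}
To derive this, differentiate (\ref{f}):
\beq\label{S}
S=\delta\ln w+\frac{a\,\vP\cdot Q\,\delta\vh}{1+zc}+\frac{\ell\,zc}{1+zc}.
\eeq
Since $\delta\vh\perp\vh$, the middle term is orthogonal to the other two by
(\ref{avg}). The first and last terms are orthogonal because the weight $1+zc$
cancels the denominator and $\int dQ\,c=0$. The three mean squares give
(\ref{gen}) with $\bar\ell=0$.

The production scores are $\delta\ln p+\delta\vP\cdot Q\va/(1+zc)$. Functions of
$y$ alone are orthogonal to $S$, because $\E[S|y]=\int dx\,\delta w=0$. A
variation $\delta\vP\perp\vP$ is also orthogonal to $S$: its score averages to
zero under rotations about $\vP$, which leave $S$ and $f$ unchanged. There remains
$\delta\vP=\nu(y)\vP$, with score $\nu zc/(1+zc)$, which is orthogonal to the
first two kinds for the same reasons. Subtracting it from $S$ replaces $\ell$ by
$\ell-\nu$. The mean square is least at $\nu=\bar\ell$, which proves (\ref{gen}).

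Thus the production interferes with a decay measurement only through the
\emph{length} of the polarimeter vector.

\subsection*{Closed form for the four helicity amplitudes:}

From (\ref{V}),
\beq
\det V=3u(1-u)\,(A_+A_--2A_0^RA_0^L).
\eeq
Call $A$ a rank-one point if this vanishes. All pure $b_L$ and all pure $b_R$
couplings are rank-one points. So is the tree-level SM for any $m_b$, as the
explicit amplitudes show \cite{AS24}. This is the familiar factorization that
makes the lepton a perfect spin analyzer.

Now $w^2(1-a^2)=4\det R=4|\det V|^2\det B$. At a rank-one point the right side is
of second order in $\delta A$. Hence $a=1$ and $\ell=0$ for every variation of the
amplitudes, and
\beq\label{Ig}
I=I(g_t),\qquad I(g)\equiv\big\langle(\delta\ln w)^2\big\rangle
+g\,\big\langle|\delta\vh|^2\big\rangle .
\eeq
\begin{itemize}
\item {\bf At a rank-one point, the information on all six parameters is the same
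whether or not the production is known.}
\end{itemize}
The restriction $|\vP|<1$ is not needed here, since $S$ is orthogonal to every
production score.

Write $V=\sqrt{w_0}\,\chi_0v_0^\dagger$, and complete the unit spinors to
orthonormal bases $\chi_i$ and $v_j$, $i,j=0,1$. Define
$\delta_{ij}=\chi_i^\dagger\,\delta V\,v_j$ and $B_{ij}=\chi_i^\dagger B\chi_j$.
Assume either that $\chi_0$ is a helicity eigenstate, or that the distribution of
$\vb$ is isotropic. Then, for $\re A^\dagger\delta A=0$,
\beq\label{master}
I=4\int_0^1\!du\,\Big[(\re\delta_{00})^2+g_t|\delta_{01}|^2+g_b|\delta_{10}|^2
+2g_tg_b|\delta_{11}|^2\Big].
\eeq
Indeed $w=w_0B_{00}$, $\delta w=\tr\delta R$ and
$|\delta\vh|=2|v_0^\dagger\delta R\,v_1|/w$. Inserting
$\delta R=\delta V^\dagger BV+V^\dagger B\,\delta V$ gives
\beq
\frac{(\delta w)^2}{w}=\frac{4\,[\re(B_{00}\delta_{00}+B_{01}\delta_{10})]^2}{B_{00}},
\qquad
w|\delta\vh|^2=\frac{4\,|B_{00}\delta_{01}+B_{01}\delta_{11}|^2}{B_{00}} .
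\eeq
Under either assumption the phase of $B_{01}$ is uniformly distributed at fixed
$B_{00}$ and $|B_{01}|$. Also $\int d\vb\,B_{00}=1$ and
$\int d\vb\,|B_{01}|^2/B_{00}=2g_b$. Integrating over $\vb$ yields
(\ref{master}).

Now take the pure $b_L$ point $A=(0,0,\sqrt{F_0},\sqrt{F_-})$. In the notation
$r_a,\beta_a$ of \cite{NKLM}, with the subscript dropped,
$A_-/A_0^L=re^{i\beta}$. The SM with $m_b=0$ has $\beta=0$ and
$r=\sqrt2\,m_W/m_t$. The general variation orthogonal to $A$ is
\beq
\delta A=(\epsilon_+,\ \epsilon_0,\ -\sqrt{F_-}\,\epsilon_L,\ \sqrt{F_0}\,\epsilon_L),
\qquad \epsilon_L=\sqrt{F_0F_-}\,(\delta\ln r+i\,\delta\beta).
\eeq
For the $b_R$ amplitudes we use the orthonormal combinations
\beq
\epsilon_1=\frac{\epsilon_++\frac r2\epsilon_0}{\sqrt{1+r^2/4}},\qquad
\epsilon_2=\frac{\epsilon_0-\frac r2\epsilon_+}{\sqrt{1+r^2/4}} .
\eeq
\begin{itemize}
\item {\bf The complete information matrix is diagonal:}
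\beq\label{main}
\boxed{\begin{aligned}
I={}&4F_0F_-\Big[(1-K+Kg_t)(\delta\ln r)^2+Kg_t\,(\delta\beta)^2\Big]\\
&+4g_b\Big[|\epsilon_1|^2+(1-K'+2K'g_t)\,|\epsilon_2|^2\Big],
\end{aligned}}
\eeq
where, with $\tau=r^2/2$,
\beq\label{K}
K=\frac{(1+2\tau)(2+3\tau-6\tau^2+\tau^3+6\tau\ln\tau)}{2(1-\tau)^4},\qquad
K'=\Big(1+\frac{r^2}4\Big)(1-F_-K).
\eeq
\end{itemize}
For $m_t=172.5$ GeV and $m_W=80.4$ GeV the SM values are $F_0=0.697$,
$F_-=0.303$, $K=0.743$ and $K'=0.859$.

For the derivation put $\Delta=2F_0(1-u)+F_-u$. Then $w_0=3u\Delta$, $\chi_0$ is
the $b_L$ state, and
\[
v_0=\frac{\big(\sqrt{2F_0(1-u)},\ \sqrt{F_-u}\,\big)}{\sqrt\Delta},\qquad
v_1=\frac{\big(-\sqrt{F_-u},\ \sqrt{2F_0(1-u)}\,\big)}{\sqrt\Delta}.
\]
From (\ref{V}), $\delta_{00}$ is $\epsilon_L$ times a real function, and
\beq
\delta_{01}=\epsilon_L\,u\sqrt{\frac{6(1-u)}{\Delta}},\qquad
\delta_{11}=2\sqrt{F_0}\,\Big(\epsilon_0-\frac r2\epsilon_+\Big)(1-u)\sqrt{\frac{3u}{\Delta}} .
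\eeq
Define $K=6\int_0^1du\,u^2(1-u)/\Delta$. Since $\Delta=2F_0[1-(1-\tau)u]$ and
$F_0=1/(1+2\tau)$, elementary integration gives (\ref{K}). The identity
$6\int du\,u(1-u)=1$ gives $12F_0\int du\,u(1-u)^2/\Delta=1-F_-K$. Therefore
\[
\int du\,|\delta_{01}|^2=K|\epsilon_L|^2,\qquad
\int du\,|\delta_{11}|^2=K'|\epsilon_2|^2 .
\]
The normalization in (\ref{V}), applied to each row of $\delta V$, fixes the other
two integrals:
\[
\int du\,(\re\delta_{00})^2=(1-K)(\re\epsilon_L)^2,\qquad
\int du\,|\delta_{10}|^2=|\epsilon_1|^2+(1-K')|\epsilon_2|^2 .
\]
Substitution in (\ref{master}) proves (\ref{main}).

Without $b$ polarimetry one may instead vary the seven normalized intensities
$\xi,\zeta,\sigma,\omega,\eta,\omega',\eta'$ of \cite{NKLM} independently. The
matrix $R=V^\dagger V$ is linear in them. At a rank-one point put
$R_{ij}=v_i^\dagger\,\delta R\,v_j$. Then $\delta w=R_{00}+R_{11}$,
$|\delta\vh|=2|R_{01}|/w$ and $\ell=-2R_{11}/w$. With $k_t=\int dy\,p\,k(|\vP|)$,
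Eq.~(\ref{gen}) becomes
\beq\label{seven}
I=\int_0^1\!du\,\frac{(R_{00}+R_{11})^2+4g_t|R_{01}|^2+4k_tR_{11}^2}{w}
-4k_t\Big(\int_0^1\!du\,R_{11}\Big)^2 .
\eeq
The last term is the entire cost of not knowing the production. For the two
$\tilde T_{FS}$-violating intensities at the SM point, $R_{00}=R_{11}=0$ and
$|R_{01}|=\frac32\sqrt{2u(1-u)}\,|\omega'+(2u-1)\eta'|$. As $m_b\rightarrow0$
their information is
\beq
6g_t\int_0^1\!du\,\frac{(1-u)[\omega'+(2u-1)\eta']^2}{\Delta}
=g_t\,(3.17\,\omega'^2+0.94\,\eta'^2-1.14\,\omega'\eta').
\eeq

\subsection*{Tests for $\tilde T_{FS}$ and CP violations without a production model:}

The score (\ref{S}) contains the unknown function $\vP(y)$. Replace it by an
arbitrary guess $\vP_*(y)$ with $\sup|\vP_*|<1$. At a rank-one reference point
define
\beq\label{Sstar}
S_*=\delta\ln w+\frac{\vP_*\cdot Q\,\delta\vh}{1+\vP_*\cdot Q\vh},\qquad
G=\frac{3g(|\vP_*|)}{|\vP_*|^2}\,\vP_*\cdot Q\vh .
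\eeq
Suppose that the true decay is described by arbitrary functions $w'$, $\va'$,
which need not be close to the reference ones.
\begin{itemize}
\item {\bf For every production mechanism and every guess,}
\beq\label{mean}
\E[S_*]=\int dx\,w'\,\big(\delta\ln w+g_\times\,\va'\cdot\delta\vh\big),\qquad
\E[G]=g_\times\int dx\,w'\,\va'\cdot\vh,
\eeq
where $g_\times=\int dy\,p\,g(|\vP_*|)\,\vP\cdot\vP_*/|\vP_*|^2$.
\end{itemize}
Both statistics are invariant under rotations about $\vP_*$. Averaging over these
replaces $\vP$ in $f$ by its projection on $\vP_*$. In $\E[S_*]$, Eq.~(\ref{avg})
then retains only the component of $\va'$ along $\delta\vh$, and the integral over
$c$ is (\ref{g}). For $\E[G]$ use
$\int dQ\,Q_{ij}Q_{kl}=\frac13\delta_{ik}\delta_{jl}$. This proves (\ref{mean}).

At the reference point $\va'=\vh$, so that $\E[S_*]=0$ and $\E[G]=g_\times$.
Collect the scores of the parameters $\lambda$ into a vector, and let bars denote
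sample means. The estimator is
\beq\label{est}
\hat\lambda=\lambda_0+I(\bar G)^{-1}\,\bar S_* ,
\eeq
where $\lambda_0$ is the reference point and $I(g)$ is the matrix of (\ref{Ig}).
We assume that $I(g_\times)$ and $I(g_t)$ are nonsingular. For (\ref{main}) it
suffices that $g_\times>0$, and that $g_b>0$ if $\epsilon_{1,2}$ are included.
\begin{itemize}
\item {\bf For $\lambda-\lambda_0=O(N^{-1/2})$, the estimator (\ref{est}) is
asymptotically normal and unbiased for any such guess. With $\vP_*$ learned from
the data, its covariance comes arbitrarily close to $[NI(g_t)]^{-1}$.}
\end{itemize}
To prove this, note that $\sqrt f$ is a seminorm of $A$, being the norm of a
linear function of $A$. It has a square-integrable Lipschitz constant and is
differentiable wherever $f\neq0$, hence almost everywhere. By dominated
convergence the model is differentiable in quadratic mean.

Next, (\ref{mean}) is linear in $w'$ and $w'\va'$. Replacing these by their
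variations gives $\E[S_*S^T]=I(g_\times)$. Equation (\ref{avg}) gives
$\E[S_*S_*^T]=I(g_*)$, where
\beq
g_*=\int dy\,p\int dQ\,(1+\vP\cdot Q\vh)\,
\frac{|\vP_*|^2-(\vP_*\cdot Q\vh)^2}{2(1+\vP_*\cdot Q\vh)^2}.
\eeq
Local asymptotic normality and Le Cam's third lemma
\cite[Thm.~7.2, Ex.~6.7]{vdV} now show that $\sqrt N(\hat\lambda-\lambda)$ tends
to a centered Gaussian with covariance
$I(g_\times)^{-1}I(g_*)I(g_\times)^{-1}$.

Take $\vP_*=\gamma\vP$ with $0<\gamma<1$. The inequality
$1+\gamma\vP\cdot Q\vh\ge\gamma(1+\vP\cdot Q\vh)$ gives $g_*\le g_t$, and
$g_\times\rightarrow g_t$ as $\gamma\rightarrow1$. So the bound is approached.

Finally, $\vP$ need not be known. At the reference point
$\E[3Q\vh\,|\,y]=\vP(y)$. For finite-dimensional $y$, nearest-neighbor regression
estimates such a conditional mean consistently in $L^2$, whatever its form
\cite{Stone}. Carry out the regression on a vanishing fraction of the events,
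project the result into the unit ball, and multiply by $\gamma$. On the other
events $S_*$ then differs from its value for $\gamma\vP$ by a quantity with zero
mean and vanishing variance. This holds because $S_*$ and $G$ are Lipschitz in
$\vP_*$ for $|\vP_*|\le\gamma$. The limit is therefore unchanged, and by
contiguity this remains true for $\lambda-\lambda_0=O(N^{-1/2})$.

In the SM, $Q\vh$ is the lepton direction $\hat p_l$ in the top rest frame. It
makes an angle $\vartheta$ with the $W^+$ direction $\hat p_W$. Varying $\beta$
gives $\delta w=0$ and $\delta\vh=-\sin\vartheta\,\hat y\,\delta\beta$, so the
optimal test for $\tilde T_{FS}$ violation\footnote{As in \cite{NKLM},
$\tilde T_{FS}$ is time reversal without the interchange of initial and final
states.} is the mean of
\beq\label{Sbeta}
S_\beta=-\frac{\vP_*\cdot(\hat p_W\times\hat p_l)}{1+\vP_*\cdot\hat p_l}.
\eeq
By (\ref{mean}), this mean involves only the component of $\va'$ normal to the
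decay plane. No CP violation or absorptive phase in the production can generate
it. That component is given by the imaginary parts of the $W_L$--$W_T$
interference functions, which vanish in QCD through $O(\alpha_s^2)$ \cite{CSX}.
For the other statistics, (\ref{mean}) expresses the radiative shifts linearly
through the decay density matrix.

In $t\bar t$ events the top score has zero mean at fixed $y$ and $Q\vh$. The
antitop score depends on the top decay only through $Q\vh$. The two scores are
therefore uncorrelated. In the tests $r_a=r_b$ and $\beta_a=\beta_b$ for
non-CKM-type CP violation \cite{NKLM}, the two optimal errors simply add in
quadrature.

\subsection*{Measurement of the $b_R$ amplitudes and of their phase:}

The second line of (\ref{main}) covers the real and imaginary parts of both $b_R$
amplitudes, with phases measured relative to $A_0^L$. Since $K'<1$, all four are
accessible at first order whenever $g_b>0$, even for unpolarized tops. The
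existence of a linear signal in that case was shown in \cite{Bi}.

Equation (\ref{main}) gives its optimal strength, and shows what the top spin
adds. In the coupling notation of \cite{ABEM}, the tensor coupling $g_L$ generates
only $\epsilon_1$, whose error is independent of the production. The amplitude
$\epsilon_2$ is proportional to $V_R$ and separates the two couplings. Relative
to the best analysis that ignores the top spin, its variance is smaller by the
factor $1+2K'g_t/(1-K')$, which reaches $7.1$.

For $m_b\ne0$ the SM itself has small $b_R$ amplitudes. Let $\alpha$ be their
common phase, the quantity left undetermined in \cite{NKLM,ABEM}. Take an
isotropic $b$ polarimeter and $\delta A=i\,\delta\alpha\,(A_+,A_0^R,0,0)$. Then
$\delta_{01}=\delta_{11}=0$ and $\delta_{00}$ is imaginary, so (\ref{master})
gives
\beq
I=4g_b\,(\delta\alpha)^2\int_0^1\!du\,\frac{w_Lw_R}{w_L+w_R}
\simeq4g_b\,\mathrm{Prob}(b_R)\,(\delta\alpha)^2 .
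\eeq
Here $w_R$ and $w_L$ are the squared norms of the two rows of $V$. The amplitudes
of \cite{AS24} give $\mathrm{Prob}(b_R)=4.2\times10^{-4}$. With the other
parameters fixed, $\sigma_\alpha\simeq24/\sqrt{Ng_b}$ radians for every production
mechanism.

\subsection*{Comparison with the quantum limit:}

The $J=\frac12$ states of the $W^+b$ system form the space
$\mathbb C^2\otimes\mathbb C^4$, and the decay maps $|\lambda_t\rangle$ to
$|\lambda_t\rangle\otimes|A\rangle$. Any measurement on an event, whether or not a
detector could perform it, is thus described by positive operators $M_n$ on
$\mathbb C^4$ with $\sum_nM_n=1$. For $\delta A\perp A$ the Cauchy--Schwarz
inequality gives
\beq
I(\delta A)+I(i\,\delta A)
=4\sum_n\frac{|\langle A|M_n|\delta A\rangle|^2}{\langle A|M_n|A\rangle}
\le4|\delta A|^2 .
\eeq
This is the pure-state bound of Gill and Massar \cite{GM}. In the six orthonormal
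coordinates given by $\epsilon_L,\epsilon_1,\epsilon_2$, it implies $\tr I\le12$
and hence $\tr I^{-1}\ge3$. Equation (\ref{main}) has
\beq
\tr I=4(1-K+2Kg_t)+8g_b(2-K'+2K'g_t).
\eeq
\begin{itemize}
\item {\bf The decay angles saturate the quantum limit if and only if
$g_t=g_b=\frac12$.} For the pair $(r,\beta)$ alone the condition is
$g_t=\frac12$.
\end{itemize}
At saturation $\tr I^{-1}=2+1/[K(2-K)]=3.07$. No event-by-event measurement could
reduce this total mean-square error by more than about $2\%$.

Suppose that at each production point neither $t$ nor $\bar t$ is polarized. Then
$\vP=C\bar\va$, where $C$ is the spin-correlation matrix and the antitop
polarimeter vector $\bar\va$ is isotropic with $|\bar\va|\le1$. A separable state
has $C=\sum_iq_i\,\vm_i\mathbf n_i^T$, with probabilities $q_i$ and unit vectors
$\vm_i,\mathbf n_i$. Convexity of $g$ then gives
\beq
g_t\le\int_0^1\!dz\,g(z)=\sum_{n\ge1}\frac1{(2n-1)(2n+1)^2}
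=\frac34-\frac{\pi^2}{16}=0.133 .
\eeq
Equality holds for $C=\vm\mathbf n^T$ and a leptonic antitop decay. The singlet
produced in $gg\rightarrow t\bar t$ at threshold has $|\vP|=1$ in dilepton events.
It therefore yields $3.76$ times as much information on $\beta$ as the best
unpolarized separable state.

\subsection*{Sensitivities at hadron colliders:}

Table 1 lists the errors that follow from (\ref{main}). They can be compared
directly with those of the method of moments. Every nonzero coefficient of the
fully differential distribution in \cite{ABEM} is the mean of a function that is
affine in the matrix $Q$. Consider the most general such function,
\beq
T=T_0(u,y)+\sum_{i=1}^3\vm_i(u,y)\cdot Q\ve_i,\qquad
\ve_3=\vh,\quad\ve_2=\hat y,\quad\ve_1=\ve_2\times\ve_3 .
\eeq
At the SM point
$\partial_\beta\E[T]=-\frac13\langle\sin\vartheta\,\vP\cdot\vm_2\rangle$. The
terms with $i=1,2$ have zero mean at fixed $u$, $y$ and $Q\vh$. Using
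$\int dQ\,Q_{ia}Q_{jb}Q_{kc}=\frac16\varepsilon_{ijk}\varepsilon_{abc}$, we
obtain
\beq
\operatorname{Var}T\ge\tfrac13\big\langle|\vm_1|^2+|\vm_2|^2
+\vP\cdot(\vm_1\times\vm_2)\big\rangle
\ge\tfrac13\big\langle(\hat\vP\cdot\vm_2)^2\big\rangle .
\eeq
The last step holds because the triple product involves only the components
transverse to $\vP$. Comparing (\ref{Ig}) with (\ref{main}) shows that
$\langle\sin^2\vartheta\rangle=4F_0F_-K$. The Cauchy--Schwarz inequality then
gives
\beq
\frac{(\partial_\beta\E[T])^2}{\operatorname{Var}T}
\le4F_0F_-K\,\frac{\langle|\vP|^2\rangle}3<4F_0F_-K\,g_t .
\eeq
The strict inequality follows from the series (\ref{g}), unless $\vP$ vanishes
identically.
\begin{itemize}
\item {\bf The optimal form of (\ref{Sbeta}) is strictly more precise than every
combination of these moments, however they are weighted.}
\end{itemize}
At fixed $|\vP|=P$ the variance ratio is at least $3g(P)/P^2$. This is $1.22$ for
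the $t$-channel value $P=0.845$ \cite{AS24}, and $1.5$ for $P=1$. The normal
asymmetry \cite{AB,ABEM} has magnitude
$\frac{3\pi}{8\sqrt2}P\sqrt{F_0F_-}\,\beta$. Its variance exceeds the optimum by
the factor $512Kg(P)/(9\pi^2P^2)$, which is $1.74$ at $P=0.845$.

For dilepton $t\bar t$ events with negligible net polarizations, Jensen's
inequality gives $g_t\ge\frac13\langle|\vP|^2\rangle\ge\frac19\tr CC^T$, where $C$
is now the inclusive correlation matrix. At the LHC two of its diagonal entries
have magnitude about $0.3$ \cite{CMS}, so $g_t\gtrsim0.02$. The benchmark of
$10^6$ events in \cite{NKLM} then gives $\sigma_\beta\lesssim0.51^\circ$, compared
with the $9.4^\circ$ found there. Most of that difference arises because their
correlation function depends on $\beta$ only through $\cos\beta$.

All of these errors are statistical, and assume full acceptance, exact
reconstruction, no background and a calibrated $b$ polarimeter. Equations
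(\ref{gen}) and (\ref{mean}) hold with radiation included, whereas
(\ref{master}) and (\ref{main}) are tree-level results. Information from the
dependence of the production rate on the same couplings is not counted. Detector
effects and systematic uncertainties have not been studied.

\newpage
\begin{center}{\bf Table Caption}\end{center}

Table 1: Optimal asymptotic errors for $N$ decays at the tree-level SM point with
$m_b=0$, from Eq.~(\ref{main}). All six parameters are free, and the production
is unknown. The errors are uncorrelated, and $\beta$ is in radians. The entries
for $\epsilon_{1,2}$ apply separately to the real and imaginary parts.

\begin{center}
\small
\begin{tabular}{lccccc}
\hline
Top sample & $g_t$ & $\sqrt N\sigma_{\ln r}$ & $\sqrt N\sigma_\beta$ &
$\sqrt{Ng_b}\,\sigma_{\epsilon_1}$ & $\sqrt{Ng_b}\,\sigma_{\epsilon_2}$\\
\hline
Top spin not used & 0 & 2.15 & $\infty$ & 0.50 & 1.33\\
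LHC $t\bar t$, lower bound on $g_t$ & 0.02 & 2.09 & 8.93 & 0.50 & 1.19\\
Best unpolarized separable pair & 0.133 & 1.82 & 3.46 & 0.50 & 0.82\\
Single top, $P=0.845$ & 0.290 & 1.58 & 2.34 & 0.50 & 0.63\\
Singlet pair, or $P=1$ & 0.5 & 1.37 & 1.79 & 0.50 & 0.50\\
\hline
\end{tabular}
\end{center}

\end{document}
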